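\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cs}{\operatorname{Cap}_s}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[$s$-harmonic measure in the small order limit]{The $s$-harmonic measure of an arbitrary open set in the small order limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for $(-\Delta)^s$ in an arbitrary open set $\Omega\subset\R^N$ up to an error of order $s$. More precisely, the $s$-harmonic measure is within total variation distance $Cs$ of an explicit mixture of Riesz equilibrium measures, whose weights are given by the exponential of the Wiener integral. The constant depends only on $N$, and the order of the error is optimal. We also compute the Green function and the Poisson kernel of every open set, with exponents which become exact as $s\to0^+$. As applications, we obtain a closed formula for $s$-harmonic functions in Lipschitz sets, the profile of the boundary layer in the small order limit, and the asymptotics of the homogeneity exponent of every cone.
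\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $N\ge2$ and $s\in(0,1)$. The fractional Laplacian is the operator
\[
(-\Delta)^su(x)=\mathrm{P.V.}\int_{\R^N}\bigl(u(x)-u(y)\bigr)j(x-y)\,dy,\qquad j(z)=c_{N,s}|z|^{-N-2s},
\]
and its fundamental solution is $F_s(z)=\kappa_{N,s}|z|^{2s-N}$. Here
\[
c_{N,s}=\frac{s\,4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},\qquad
\kappa_{N,s}=\frac{s\,\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(1+s)}.
\]
Both constants equal $c_Ns(1+O(s))$ as $s\to0^+$, where $c_N=2/|\mathbb S^{N-1}|$. In this limit, $(-\Delta)^s$ tends to the identity, and the first order correction is the logarithmic Laplacian $L_\Delta$ of Chen and Weth \cite{CW19}.

Given an open set $\Omega\subset\R^N$ and a bounded Borel function $g$ on $\Omega^c=\R^N\setminus\Omega$, we consider the problem
\begin{equation}\label{eq:dir}
(-\Delta)^su=0\quad\text{in }\Omega,\qquad u=g\quad\text{in }\Omega^c.
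\end{equation}
Its solution in the sense of potential theory is
\[
u_s(x)=\int_{\Omega^c}g\,d\omega_s^x,\qquad x\in\Omega,
\]
where the \emph{$s$-harmonic measure} $\omega_s^x$ is the balayage of the Dirac mass at $x$ onto $\Omega^c$. Equivalently, $\omega^x_s$ is the exit distribution of the isotropic $2s$-stable process started at $x$.

The behavior of $u_s$ as $s\to0^+$ was recently studied by Jarohs, Sen and Weth \cite{JSW26}. They assume that $\Omega$ is bounded and of class $C^2$, and that the spherical means $\tilde g(r)=\fint_{|y|=r}g\,d\sigma$ have a limit $c_g$ at infinity. They prove that $\delta_\Omega^\varepsilon(u_s-c_g)\to0$ uniformly for each $\varepsilon>0$, where $\delta_\Omega=\dist(\cdot,\partial\Omega)$. Under a further integrability condition, they express the first order term through $L_\Delta$. A similar analysis of the Poisson problem is due to Jarohs, Salda\~na and Weth \cite{JSW20}.

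In the regime covered by \cite{JSW26}, almost all of the mass of $\omega_s^x$ escapes to infinity, so the leading term does not depend on $\Omega$. This is no longer true if $\Omega$ is unbounded, or if $\delta_\Omega(x)$ is of order $e^{-1/s}$. The geometry of $\Omega$ on a very large number of scales then enters at leading order. This leads to the following questions.

\begin{quote}
\textbf{Question 1.} Is there an asymptotic formula for $u_s$ which holds for every open set and all bounded data, uniformly up to the boundary?

\smallskip
\textbf{Question 2.} Can one also compute the Green function and the Poisson kernel of a general open set for small $s$, including their rates of decay?
\end{quote}

We answer both questions affirmatively. For a compact set $K$, let $\Cs(K)$ be its Riesz capacity and let $\lambda_K$ be its equilibrium measure for the kernel $F_s$, which has mass $\Cs(K)$. For $x\in\R^N$ and $r>0$ we put
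\[
K_{x,r}=\overline{B_r(x)}\setminus\Omega,\qquad
\mu_{x,r}=\frac{\lambda_{K_{x,r}}}{\Cs(\overline{B_r})},\qquad
\theta_s(x,r)=\frac{\Cs(K_{x,r})}{\Cs(\overline{B_r})}\in[0,1].
\]
Thus $\theta_s(x,r)$, the capacity density of $\Omega^c$, is the mass of $\mu_{x,r}$. We normalize the \emph{Wiener integral} by
\[
W_s(x,r)=2s\int_0^r\theta_s(x,\rho)\,\frac{d\rho}{\rho}.
\]
It is finite for $x\in\Omega$, since $\theta_s(x,\rho)=0$ for $\rho<\delta_\Omega(x)$. Our first main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C=C(N)$ such that, for every $s\in(0,1)$, every open set $\Omega\subset\R^N$ and every $x\in\Omega$,
\begin{equation}\label{eq:main}
\bigl\|\omega_s^x-\widehat\omega_s^x\bigr\|_{TV}\le Cs,\qquad\text{where}\qquad
\widehat\omega_s^x:=2s\int_0^\infty e^{-W_s(x,r)}\,\mu_{x,r}\,\frac{dr}{r}.
\end{equation}
Equivalently, for every bounded Borel function $g$, the solution of \eqref{eq:dir} satisfies
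\[
\sup_{x\in\Omega}\Bigl|u_s(x)-2s\int_0^\infty e^{-W_s(x,r)}\Bigl(\int g\,d\mu_{x,r}\Bigr)\frac{dr}{r}\Bigr|\le Cs\sup|g|.
\]
\end{theorem}

\begin{remark}
(i) The measure $\widehat\omega_s^x$ describes a two-step procedure. One picks a random radius, which exceeds $r$ with probability $e^{-W_s(x,r)}$. Then one picks a point according to the normalized equilibrium measure of the part of $\Omega^c$ within this radius.

(ii) No regularity, thickness, connectedness or boundedness is assumed, and $\Omega$, $x$ and $g$ may depend on $s$. The theorem includes the part of $\omega_s^x$ on $\partial\Omega$. This part is all of $\omega_s^x$ if, for example, $\Omega^c$ is a Lebesgue null set of positive capacity.

(iii) The error $Cs$ cannot be replaced by $o(s)$, see Proposition~\ref{prop:opt}.
\end{remark}

Under mild regularity assumptions, capacities can be eliminated. Let us call an open set $\Omega\ne\R^N$ \emph{$M$-regular} if
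\[
\mathcal H^{N-1}(\partial\Omega\cap B_r(\xi))\le Mr^{N-1}\quad\text{and}\quad|B_r(\xi)\setminus\Omega|\ge\frac{r^N}{M}\qquad\text{for all }\xi\in\partial\Omega,\ r>0.
\]
Bounded Lipschitz sets and Lipschitz epigraphs have this property for some $M$. We set
\[
h(x,r)=c_N\int_{B_r(x)\setminus\Omega}\frac{dy}{|x-y|^N}.
\]
If $\Omega$ is bounded, then $h(\cdot,1)$ differs by a bounded function from the weight $h_\Omega$ which appears in the representation of $L_\Delta$ on $\Omega$ in \cite{CW19}.

\begin{corollary}\label{cor:explicit}
If $\Omega$ is $M$-regular, then for all $s\in(0,1)$ and all bounded Borel functions $g$,
\[
\sup_{x\in\Omega}\Bigl|u_s(x)-c_Ns\int_{\Omega^c}e^{-s\,h(x,|x-y|)}\frac{g(y)}{|x-y|^N}\,dy\Bigr|\le C(N,M)\,s\sup|g|.
\]
\end{corollary}

The kernel $c_N|x-y|^{-N}$ is the one found in the first order term in \cite{JSW26}. The exponential factor is what makes the formula valid near the boundary and in unbounded sets. For bounded sets, we obtain the following description of the boundary layer. It involves the means
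\[
a_s(g)=2s\int_1^\infty\tilde g(r)\,r^{-1-2s}\,dr.
\]

\begin{corollary}\label{cor:layer}
Let $R\ge1$, and let $g$ be a bounded Borel function on $\R^N$ which is Lipschitz on $B_{2R}$. Then, for every open set $\Omega\subset B_R$ and every $s\in(0,1)$,
\[
\sup_{x\in\Omega}\Bigl|u_s(x)-g(x)-e^{-W_s(x,1)}\bigl(a_s(g)-g(x)\bigr)\Bigr|\le C(N,R,g)\,s.
\]
With a constant depending also on $\Omega$, the factor $e^{-W_s(x,1)}$ can be replaced by $e^{-sh(x,1)}$ if $\Omega$ is Lipschitz, and by $\delta_\Omega(x)^s$ if $\Omega$ is of class $C^2$.
\end{corollary}

In particular, $|u_s-a_s(g)|\le Cs(1+|\log\delta_\Omega|)$ in $\Omega$, with no assumption on $\partial\Omega$.

We turn to Question 2. Let $G_s$ be the Green function of $(-\Delta)^s$ in $\Omega$, and let
\[
P_s(x,z)=\int_\Omega G_s(x,y)j(y-z)\,dy,\qquad x\in\Omega,\ z\notin\overline\Omega,
\]
be the Poisson kernel. For $z\notin\overline\Omega$ we use the complementary Wiener integral
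\[
W_s^c(z,r)=2s\int_0^r\bigl(1-\theta_s(z,\rho)\bigr)\frac{d\rho}\rho.
\]

\begin{theorem}\label{thm:kernels}
There are $s_0,C>0$, depending only on $N$, such that the following holds for $s\in(0,s_0]$ and every open set $\Omega\subset\R^N$.
\begin{enumerate}
\item[(i)] If $x,y\in\Omega$ and $\rho=|x-y|>0$, then
\[
G_s(x,y)=F_s(x-y)\exp\bigl(-W_s(x,\rho)-W_s(y,\rho)+\eta\bigr)
\]
with $|\eta|\le Cs\bigl(1+W_s(x,\rho)+W_s(y,\rho)\bigr)$.
\item[(ii)] If $x\in\Omega$, $z\notin\overline\Omega$ and $\rho=|x-z|$, then
\[
P_s(x,z)=\frac{c_Ns}{|x-z|^N}\exp\bigl(-W_s(x,\rho)+W^c_s(z,\rho)+\eta\bigr)
\]
with $|\eta|\le Cs\bigl(1+W_s(x,\rho)+s\log\frac{\rho}{\delta_\Omega(z)}\bigr)$.
\end{enumerate}
\end{theorem}

For fixed small $s$, part (i) is an explicit two-sided bound in every open set. The coefficients of $\int\theta_s\,\frac{dr}r$ in the upper and the lower bound are both $2s+O(s^2)$. As an illustration, let $\Gamma\neq\R^N$ be a nonempty open cone with vertex $0$. By \cite{BB04}, there is, up to a factor, a unique nontrivial nonnegative function which vanishes outside $\Gamma$ and is regular $s$-harmonic in all bounded open subsets of $\Gamma$. It is homogeneous of some degree $\beta_s(\Gamma)\in[0,2s)$.

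\begin{corollary}\label{cor:cone}
Let $\theta_s(\Gamma)=\Cs(\overline{B_1}\setminus\Gamma)/\Cs(\overline{B_1})$. Then
\[
|\beta_s(\Gamma)-2s\,\theta_s(\Gamma)|\le C(N)\,s^2\,\theta_s(\Gamma)\quad\text{for }s\le s_0,\qquad\text{and}\qquad
\lim_{s\to0^+}\frac{\beta_s(\Gamma)}{2s}=\frac{|B_1\setminus\Gamma|}{|B_1|}.
\]
\end{corollary}

Let us compare these results with earlier work on fixed $s$. Explicit two-sided bounds for $G_s$ and $P_s$ in $C^{1,1}$ sets go back to \cite{K97,CS98}, and the dependence of the constants on $s$ is tracked in \cite{C99}. In Lipschitz sets, the bounds of \cite{J02} involve an implicit reference function; see also \cite{CFR26} for the fractional Dahlberg theorem. In arbitrary open sets, the boundary Harnack principle of \cite{BKK08} compares positive $s$-harmonic functions with a local torsion function, but it does not evaluate the latter. The Wiener integral is known to give \emph{upper} bounds of Maz'ya type, with an unspecified constant in the exponent \cite{B21}; see \cite{KLL22,KLW26} for more general operators. The exponent $\beta_s$ has been studied for narrow cones in \cite{BSS14} and for $s\to1^-$ in \cite{TTV17}. We are not aware of an earlier asymptotic formula for the $s$-harmonic measure or the Green function which is uniform over all open sets.

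Our proofs do not use barriers adapted to $\partial\Omega$. We replace the jumps longer than $r$ by killing, as in Meyer's construction \cite{M75}, and differentiate with respect to $r$. This gives an exact evolution equation, in the spirit of Polchinski's equation \cite{P84}. The key point is that the truncated Green operator acts on functions varying at scale $r$ like a multiplication operator, with a \emph{relative} error $O(s)$ at every point of every open set. The evolution equation thereby becomes a scalar differential equation at each point. Heuristically, this reflects Darling's observation \cite{D52} that a sum of very heavy-tailed random variables is dominated by its largest term.

Section~\ref{sec:prel} fixes notation and introduces the truncated operators. The flatness estimate and the evolution equation are derived in Section~\ref{sec:flat}, and Section~\ref{sec:eq} relates them to equilibrium measures. Theorems~\ref{thm:main} and~\ref{thm:kernels} are proved in Sections~\ref{sec:main} and~\ref{sec:ker}, and the corollaries in Section~\ref{sec:cor}.

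\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, the constants $C,c>0$ and those implicit in $O(\cdot)$ depend only on $N$. We assume throughout that $0<s\le s_0$, where $s_0=s_0(N)\le\frac14$ will be decreased finitely many times. This is no restriction, since Theorem~\ref{thm:main} and Corollaries~\ref{cor:explicit} and~\ref{cor:layer} are trivial for $s>s_0$. We write $\theta$, $W$, $W^c$ for $\theta_s$, $W_s$, $W^c_s$, and $\mu(g)$ for $\int g\,d\mu$. Since $0\le\theta\le1$,
\begin{equation}\label{eq:Wslow}
0\le W(x,\tau r)-W(x,r)\le2s\log\tau\qquad\text{for }x\in\Omega,\ \tau\ge1,
\end{equation}
and the same holds for $W^c$.

\subsection{Capacity and harmonic measure}
We recall some standard facts, see \cite[Chapters II and IV]{L72}, \cite[Chapters 2 and 4]{FOT11} and \cite{BKK08}. On $H^s=H^s(\R^N)$ we consider the form
\[
\E(u,\varphi)=\frac12\iint\bigl(u(y)-u(z)\bigr)\bigl(\varphi(y)-\varphi(z)\bigr)j(y-z)\,dy\,dz.
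\]
We always use quasi-continuous representatives, and ``q.e.'' means outside a set of zero capacity. The closure $H^s_0(\Omega)$ of $C_c^\infty(\Omega)$ in $H^s$ consists of the functions vanishing q.e.\ on $\Omega^c$. The space $H^s\cap L^\infty$ is an algebra. Since $s<\frac12$, sets of finite $\mathcal H^{N-1}$-measure have zero capacity. If $E$ is bounded and $\mathcal H^{N-1}(\partial E)<\infty$, then $1_E$ is a quasi-continuous element of $H^s$.

For compact $K$, the measure $\lambda_K$ is supported in $K$ and does not charge sets of zero capacity. The potential $v_K=F_s*\lambda_K$ satisfies
\begin{equation}\label{eq:equil}
0\le v_K\le1,\qquad v_K=1\ \text{q.e.\ on }K,\qquad\E(v_K,\varphi)=\lambda_K(\varphi)\quad\text{for }\varphi\in H^s.
\end{equation}
Moreover,
\begin{equation}\label{eq:capvar}
\nu(K)\le\Cs(K)\le\E(\varphi,\varphi)
\end{equation}
whenever $\nu\ge0$ is a measure on $K$ with $F_s*\nu\le1$ and $\varphi\in H^s$ satisfies $\varphi\ge1$ q.e.\ on $K$. For $K\subset K'$, the energy of $v_{K'}-v_K$ equals $\Cs(K')-\Cs(K)$. Hence $r\mapsto\mu_{x,r}$ is weakly continuous outside a countable set, and $\widehat\omega^x_s$ is well defined. For balls we have
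\begin{equation}\label{eq:ball}
\Cs(\overline{B_\rho})=\frac{4^s\pi^{N/2}\Gamma(\frac N2)\,\rho^{N-2s}}{\Gamma(\frac N2-s)\Gamma(\frac N2+1-s)}=\frac{|B_\rho|}{\rho^{2s}}(1+O(s)),\qquad
\|F_s*1_{B_\rho}\|_\infty=\rho^{2s}(1+O(s)).
\end{equation}
If $K\subset\overline{B_\rho(x)}$, then $v_K(y)\le C(\rho/|x-y|)^{N-2s}$ for $|x-y|\ge2\rho$. Since $N-4s\ge1$, it follows that $v_K\in H^s$ and
\begin{equation}\label{eq:vL2}
\|v_K\|_{L^2}\le C\rho^{N/2}.
\end{equation}

For every open set $\Omega$ and $x\in\Omega$, the measure $\omega_s^x$ has mass at most one. It has density $P_s(x,\cdot)$ on $\R^N\setminus\overline\Omega$, and
\begin{equation}\label{eq:dynkin}
\omega_s^x(g)=g(x)-\int_\Omega G_s(x,y)(-\Delta)^sg(y)\,dy\qquad\text{for }g\in C_c^\infty(\R^N).
\end{equation}
The function $G_s(x,\cdot)$ is continuous on $\Omega\setminus\{x\}$ and bounded by $F_s(x-\cdot)$. It is the increasing limit of the Green functions of the sets $\Omega\cap B_n(x)$. If $\Omega$ is bounded and $f\in L^\infty(\Omega)$, then $\GG f=\int_\Omega G_s(\cdot,y)f(y)\,dy$ is continuous in $\Omega$, and it is the weak solution in $H_0^s(\Omega)$ of $(-\Delta)^su=f$.

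\subsection{Truncated operators}
Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $r>0$ let
\[
j_r(z)=\zeta(|z|/r)\,j(z),\qquad J_r=j-j_r,\qquad m_r=\int_{\R^N}J_r\,dz=m_1r^{-2s}.
\]
Integration in polar coordinates gives
\begin{equation}\label{eq:moments}
m_1=1+O(s),\qquad\int_{\R^N}\frac{|z|}r\,j_r(z)\,dz\le Cs\,m_r,\qquad\|J_r\|_{L^2}\le Cs\,m_r\,r^{-N/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:k}
r\partial_rj_r=-r\partial_rJ_r=2s\,m_r\,k_r,\qquad k_r(z)=r^{-N}k(|z|/r),
\end{equation}
where $k(t)=-\frac{c_{N,s}}{2sm_1}t^{1-N-2s}\zeta'(t)$. The function $k$ is nonnegative and supported in $[1,2]$, and $\|k\|_{C^1}\le C$. Integrating \eqref{eq:k} shows that $k_r$ is a probability density. With $b(\tau)=-|B_\tau|k'(\tau)$, we have
\begin{equation}\label{eq:b}
(k_r*f)(x)=\int_1^2b(\tau)\fint_{B_{\tau r}(x)}f\,dy\,d\tau,\qquad\int_1^2b\,d\tau=1,\qquad|b|\le C.
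\end{equation}

We define the truncated form
\[
\E_r(u,\varphi)=\frac12\iint\bigl(u(y)-u(z)\bigr)\bigl(\varphi(y)-\varphi(z)\bigr)j_r(y-z)\,dy\,dz+m_r\int u\varphi\,dy.
\]
It is an equivalent scalar product on $H^s$, and
\begin{equation}\label{eq:EEr}
\E_r(u,\varphi)=\E(u,\varphi)+\int(J_r*u)\,\varphi\,dy\qquad\text{for }u,\varphi\in H^s.
\end{equation}
Since $j_r$ has compact support, $\E_r(u,\varphi)$ also makes sense if $u$ is locally in $H^s$ and $\varphi\in H^s$ has compact support. Expanding the integrands and symmetrizing gives the product rule
\begin{equation}\label{eq:prod}
\E_r(\psi u,\varphi)-\E_r(u,\psi\varphi)=\iint\bigl(\psi(y)-\psi(z)\bigr)u(z)\varphi(y)\,j_r(y-z)\,dy\,dz.
\end{equation}
We use it for bounded $u$ and $\varphi$, with $\psi$ locally Lipschitz or the indicator function of a ball. All integrals will converge absolutely.

From now on, \emph{$\Omega$ is nonempty and bounded} unless stated otherwise. For $f\in L^2(\Omega)$, let $\GG_rf\in H_0^s(\Omega)$ be the solution of $\E_r(\GG_rf,\varphi)=\int f\varphi$ for all $\varphi\in H^s_0(\Omega)$. We set
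\[
\TT_r=m_r\GG_r,\qquad U_r=\TT_r1,\qquad V_r=1-U_r.
\]
Thus $U_r=0$ and $V_r=1$ on $\Omega^c$. The operator $\TT_r$ is symmetric. Testing with $(\TT_rf)^-$ and $(U_r-1)^+$ shows that it preserves positivity and that $0\le U_r\le1$. By \eqref{eq:EEr}, we have $\GG_rf=\GG[f-J_r*\GG_rf]$. Hence $\GG_rf$ is continuous in $\Omega$ if $f$ is bounded, and all estimates below hold at every point of $\Omega$. The same identity gives
\begin{equation}\label{eq:large}
\GG_r=\GG\qquad\text{for }r\ge\diam\Omega.
\end{equation}

Finally, let $g$ be a bounded Lipschitz function on $\R^N$. We put
\[
A_rg(x)=\int\bigl(g(x)-g(y)\bigr)j_r(x-y)\,dy+m_rg(x)=(-\Delta)^sg(x)+(J_r*g)(x)
\]
and define the \emph{truncated harmonic extension}
\[
g_r=g-\GG_r[A_rg].
\]
Then $g_r=g$ on $\Omega^c$, and $\E_r(g_r,\varphi)=0$ for $\varphi\in H^s_0(\Omega)$. For $g\equiv1$ we get $g_r=V_r$. If $g\ge0$, testing with $g_r^-\in H_0^s(\Omega)$ shows that $g_r\ge0$. Consequently,
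\begin{equation}\label{eq:dom}
|g_r|\le V_r\qquad\text{whenever }|g|\le1.
\end{equation}

\section{Flatness up to the boundary and the evolution in \texorpdfstring{$r$}{r}}\label{sec:flat}

The next lemma is the main tool of the paper. Its strength lies in the factor $U_r$ on the right hand side, which may be arbitrarily small.

\begin{lemma}\label{lem:flat}
Let $\psi$ and $w>0$ be locally Lipschitz functions on $\R^N$ with $|\nabla\psi|\le w/r$ and $|\nabla w|\le w/r$. Then
\[
\TT_rw\le2w\,U_r\qquad\text{and}\qquad|\TT_r\psi-\psi\,U_r|\le Cs\,w\,U_r\qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
We have $\psi U_r\in H^s_0(\Omega)$, and $\E_r(U_r,\psi\varphi)=m_r\int\psi\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Thus \eqref{eq:prod} yields
\begin{equation}\label{eq:comm}
\psi\,U_r=\TT_r[\psi+D\psi],\qquad\text{where}\quad D\psi(y)=\frac1{m_r}\int\bigl(\psi(y)-\psi(z)\bigr)U_r(z)\,j_r(y-z)\,dz.
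\end{equation}
For $|y-z|\le2r$ we have $|\psi(y)-\psi(z)|\le e^2w(y)|y-z|/r$. Hence $|D\psi|\le Csw$ by \eqref{eq:moments}. This applies in particular to $\psi=w$, so \eqref{eq:comm} gives $wU_r\ge(1-Cs)\TT_rw$. The first claim follows. Then $|\TT_r\psi-\psi U_r|\le Cs\,\TT_rw$ gives the second one.
\end{proof}

\begin{lemma}\label{lem:flow}
The map $r\mapsto\GG_r$ is of class $C^1$ in the operator norm of $L^\infty(\Omega)$. For $f\in L^\infty(\Omega)$ and bounded Lipschitz $g$ we have, in $\Omega$,
\begin{equation}\label{eq:flow}
r\partial_r\GG_rf=\frac{2s}{m_r}\TT_r[k_r*\TT_rf],\qquad r\partial_rg_r=2s\,\TT_r[k_r*g_r].
\end{equation}
Moreover, for every $x\in\Omega$,
\begin{equation}\label{eq:Uslow}
\lim_{r\to0^+}U_r(x)=1,\qquad U_r(x)>0,\qquad-2s\le r\partial_r\log U_r(x)\le0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:EEr}, $\GG_{r'}f-\GG_rf=\GG_r[(J_r-J_{r'})*\GG_{r'}f]$ for $r,r'>0$. The norm of $\GG_r$ on $L^\infty(\Omega)$ is at most $1/m_r$, and $r\mapsto J_r$ is a $C^1$ curve in $L^1(\R^N)$. So the differentiability and the first identity in \eqref{eq:flow} follow from \eqref{eq:k}. Since $r\partial_rA_rg=-2sm_r\,k_r*g$, we obtain
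\[
r\partial_rg_r=-2s\,\TT_r[k_r*\GG_rA_rg]+2s\,\TT_r[k_r*g]=2s\,\TT_r[k_r*g_r].
\]

Next, let $w=\exp(-\dist(\cdot,\Omega^c)/r)$. As in the previous proof, $A_rw\ge(1-Cs)m_rw\ge0$. Since $1-w\in H^s_0(\Omega)$, it follows that $1-w=\GG_r[m_r-A_rw]\le U_r$. Hence $U_r(x)\to1$ as $r\to0^+$. Finally, \eqref{eq:flow} with $g\equiv1$ gives $-r\partial_rU_r=2s\,\TT_r[k_r*V_r]\in[0,2sU_r]$. This implies the remaining claims.
\end{proof}

\section{Comparison with equilibrium measures}\label{sec:eq}

In this section we identify the term $k_r*g_r$ in \eqref{eq:flow}. The errors will be measured by the weighted average
\[
\Psi_r(x)=r^{-N}\int_{\R^N}e^{-|x-y|/r}\,V_r(y)\,dy,
\]
which satisfies $0<\Psi_r\le C$ and $|\nabla\Psi_r|\le\Psi_r/r$.

\begin{proposition}\label{prop:eq}
Let $x\in\R^N$ and $r>0$, and let $g$ be Lipschitz with $|g|\le1$. Then
\begin{equation}\label{eq:Psi}
\Psi_r(x)\le C\int_1^\infty e^{-\tau}\tau^N\theta(x,\tau r)\,d\tau
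\end{equation}
and
\begin{equation}\label{eq:kg}
\Bigl|(k_r*g_r)(x)-\int_1^2b(\tau)\,\mu_{x,\tau r}(g)\,d\tau\Bigr|\le Cs\,\Psi_r(x).
\end{equation}
\end{proposition}

\begin{proof}
For $\rho>0$ we abbreviate $B=B_\rho(x)$, $K=K_{x,\rho}$, $\lambda=\lambda_K$ and $v=v_K$, and we put
\[
I(\rho)=\frac1{m_r}\iint|1_B(y)-1_B(z)|\,V_r(z)\,j_r(y-z)\,dy\,dz.
\]

\smallskip\noindent\textbf{Step 1: $I$ is small on average.}
Fix $y,z$ with $|y-z|\le2r$. The radii $\rho$ with $1_B(y)\ne1_B(z)$ form an interval of length at most $|y-z|$, on which $\rho\ge|x-z|-2r$. Fubini's theorem and \eqref{eq:moments} therefore give
\begin{equation}\label{eq:I}
\int_0^\infty e^{-\tau}I(\tau r)\,d\tau\le\frac{e^2}{m_r}\iint e^{-|x-z|/r}V_r(z)\frac{|y-z|}{r}j_r(y-z)\,dy\,dz\le Cs\,r^N\Psi_r(x).
\end{equation}

\smallskip\noindent\textbf{Step 2: A reciprocity formula.}
The function $1_Bg_r$ belongs to $H^s$. It equals $g$ q.e.\ on $K$, because $\partial B$ has zero capacity. By \eqref{eq:equil} and \eqref{eq:EEr},
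\[
\lambda(g)+\int_Bg_r\,(J_r*v)\,dy=\E_r(1_Bg_r,v).
\]
By \eqref{eq:prod} and \eqref{eq:dom}, the right hand side differs from $\E_r(g_r,1_Bv)$ by at most $m_rI(\rho)$. The function $1_B(1-v)\in H^s$ vanishes q.e.\ on $\Omega^c$, so it belongs to $H^s_0(\Omega)$. Hence
\[
\E_r(g_r,1_Bv)=\E_r(g_r,1_B)=m_r\int_Bg_r\,dy+\iint\bigl(1_B(z)-1_B(y)\bigr)g_r(z)\,j_r(y-z)\,dy\,dz.
\]
The last term is again bounded by $m_rI(\rho)$. Altogether,
\begin{equation}\label{eq:rec}
\Bigl|\lambda(g)+\int_Bg_r\,(J_r*v)\,dy-m_r\int_Bg_r\,dy\Bigr|\le2m_rI(\rho).
\end{equation}

\smallskip\noindent\textbf{Step 3: Proof of \eqref{eq:Psi}.}
Let $\rho\ge r$. By \eqref{eq:ball},
\[
\int_BJ_r*v\,dy=\int J_r*F_s*1_B\,d\lambda\le Cm_r\rho^{2s}\Cs(K).
\]
Since also $1\le Cm_r\rho^{2s}$, inequality \eqref{eq:rec} with $g\equiv1$ gives
\[
\int_BV_r\,dy\le C\rho^{2s}\Cs(K)+2I(\rho)\le C\rho^N\theta(x,\rho)+2I(\rho).
\]
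Using that $\int_BV_r$ increases with $\rho$, and then \eqref{eq:I}, we find
\begin{align*}
\Psi_r(x)&=r^{-N}\int_0^\infty e^{-\tau}\int_{B_{\tau r}(x)}V_r\,dy\,d\tau\le e\,r^{-N}\int_1^\infty e^{-\tau}\int_{B_{\tau r}(x)}V_r\,dy\,d\tau\\
&\le C\int_1^\infty e^{-\tau}\tau^N\theta(x,\tau r)\,d\tau+Cs\,\Psi_r(x).
\end{align*}
For small $s_0$, the last term can be absorbed on the left.

\smallskip\noindent\textbf{Step 4: Proof of \eqref{eq:kg}.}
Let $r\le\rho\le2r$. Then $\|J_r*v\|_\infty\le Csm_r$ by \eqref{eq:vL2} and \eqref{eq:moments}. Moreover, $\Cs(\overline B)=m_r|B|(1+O(s))$ by \eqref{eq:ball}, and $\fint_B|g_r|\le\fint_BV_r\le C\Psi_r(x)$. Dividing \eqref{eq:rec} by $\Cs(\overline B)$, we get
\[
\Bigl|\mu_{x,\rho}(g)-\fint_Bg_r\,dy\Bigr|\le Cs\,\Psi_r(x)+Cr^{-N}I(\rho).
\]
We put $\rho=\tau r$ and integrate over $\tau\in[1,2]$. The claim follows from \eqref{eq:b} and \eqref{eq:I}.
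\end{proof}

\section{Asymptotics of the \texorpdfstring{$s$}{s}-harmonic measure}\label{sec:main}

Let $g$ be Lipschitz with $|g|\le1$. By \eqref{eq:dom}, we have $|\nabla(k_r*g_r)|\le C\Psi_r/r$ on $\R^N$. So Lemma~\ref{lem:flat} applies with $\psi=k_r*g_r$ and $w=C\Psi_r$. Together with \eqref{eq:flow} and \eqref{eq:kg}, it gives the pointwise differential equation
\begin{equation}\label{eq:ode}
r\partial_rg_r(x)=U_r(x)\Bigl(2s\int_1^2b(\tau)\,\mu_{x,\tau r}(g)\,d\tau+O\bigl(s^2\Psi_r(x)\bigr)\Bigr),\qquad x\in\Omega.
\end{equation}
We first solve it for $g\equiv1$.

\begin{proposition}\label{prop:U}
For all $x\in\Omega$ and $R>0$,
\[
\bigl|\log U_R(x)+W(x,R)\bigr|\le Cs\bigl(1+W(x,R)\bigr).
\]
\end{proposition}

\begin{proof}
For $g\equiv1$, equation \eqref{eq:ode} reads
\[
-r\partial_r\log U_r(x)=2s\int_1^2b(\tau)\,\theta(x,\tau r)\,d\tau+O\bigl(s^2\Psi_r(x)\bigr).
\]
We integrate over $(0,R)$ with respect to $dr/r$. By \eqref{eq:Uslow} and \eqref{eq:Psi},
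\[
\Bigl|\log U_R(x)+\int_1^2b(\tau)\,W(x,\tau R)\,d\tau\Bigr|\le Cs\int_1^\infty e^{-\tau}\tau^NW(x,\tau R)\,d\tau.
\]
It remains to use \eqref{eq:Wslow} and \eqref{eq:b}.
\end{proof}

We will also use the following consequence of the mean value theorem. If $a,t\ge0$ and $0\le\varepsilon\le\frac14$, then
\begin{equation}\label{eq:elem}
|a-t|\le\varepsilon(1+t)\qquad\text{implies}\qquad|e^{-a}-e^{-t}|\le C\varepsilon\,e^{-t/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both measures have mass at most one. It therefore suffices to show that $|\omega^x_s(g)-\widehat\omega^x_s(g)|\le Cs$ for all $g\in C^\infty_c(\R^N)$ with $|g|\le1$. We fix $x\in\Omega$ and omit it from the notation for $W$, $\theta$, $\mu$, $U_r$ and $\Psi_r$.

Assume first that $\Omega$ is bounded. By \eqref{eq:dom} and \eqref{eq:Uslow}, $g_r(x)\to0$ as $r\to0^+$. For $r\ge\diam(\Omega\cup\supp g)$, we have $J_r*g=0$ in $\Omega$, so $g_r(x)=\omega_s^x(g)$ by \eqref{eq:dynkin} and \eqref{eq:large}. Therefore
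\[
\omega_s^x(g)=\int_0^\infty r\partial_rg_r(x)\,\frac{dr}r.
\]
On the other hand, a change of variable and $\int b=1$ give
\[
\widehat\omega_s^x(g)=2s\int_0^\infty\int_1^2b(\tau)\,e^{-W(\tau r)}\mu_{\tau r}(g)\,d\tau\,\frac{dr}r.
\]
Since $|\mu_{\tau r}(g)|\le\theta(\tau r)$, it follows from \eqref{eq:ode} and \eqref{eq:Psi} that
\begin{align*}
|\omega_s^x(g)-\widehat\omega_s^x(g)|\le{}&C\int_1^2\int_0^\infty\bigl|U_r-e^{-W(\tau r)}\bigr|\,2s\,\theta(\tau r)\,\frac{dr}r\,d\tau\\
&+Cs\int_1^\infty e^{-\tau}\tau^N\int_0^\infty U_r\,2s\,\theta(\tau r)\,\frac{dr}r\,d\tau.
\end{align*}
Proposition~\ref{prop:U}, \eqref{eq:Wslow} and \eqref{eq:elem} show that
\[
\bigl|U_r-e^{-W(\tau r)}\bigr|\le Cs\,e^{-W(\tau r)/2}\quad\text{for }1\le\tau\le2,\qquad
U_r\le C\tau^se^{-W(\tau r)/2}\quad\text{for }\tau\ge1.
\]
Moreover, $2s\,\theta(\tau r)=r\partial_r[W(\tau r)]$ for a.e.\ $r$, so
\[
\int_0^\infty e^{-W(\tau r)/2}\,2s\,\theta(\tau r)\,\frac{dr}r\le2.
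\]
Hence both terms above are bounded by $Cs$, as required.

If $\Omega$ is unbounded, we apply this estimate to $\Omega_n=\Omega\cap B_n(x)$. By \eqref{eq:dynkin} and dominated convergence, the values $\omega^x_s(g)$ for $\Omega_n$ converge to the one for $\Omega$. The integrands defining $\widehat\omega^x_s(g)$ for $\Omega_n$ and for $\Omega$ agree when $r<n$. For every open set, \eqref{eq:equil} gives $|\mu_{x,r}(g)|\le C\|(-\Delta)^sg\|_{L^1}\,r^{2s-N}$. So the contributions of $r\ge n$ tend to zero, and the estimate passes to the limit.
\end{proof}

\begin{proposition}\label{prop:opt}
Let $\Omega=\R^N\setminus\overline{B_1}$. For all small $s$, we have $\sup_{x\in\Omega}\|\omega^x_s-\widehat\omega_s^x\|_{TV}\ge cs$.
\end{proposition}

\begin{proof}
We compare the total masses at a point with $|x|=1+\delta$, where $\delta=e^{-t/s}$ and $t\ge1$. By \cite{BGR61},
\[
1-\omega_s^x(\R^N)=\frac{\Gamma(\frac N2)}{\Gamma(\frac N2-s)\Gamma(s)}\int_0^{|x|^2-1}\frac{\tau^{s-1}}{(1+\tau)^{N/2}}\,d\tau=e^{-t}(1+O(s)),
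\]
uniformly in $t$. The Lebesgue density $\vartheta=|K_{x,r}|/|B_r|$ satisfies $\frac12-C(\frac\delta r+r)\le\vartheta\le\frac12$ for $\delta\le r\le1$. Among compact sets of given volume, balls minimize $\Cs$, see \cite{Be04}. Hence $\theta(x,r)\ge\vartheta^{1-2s/N}\ge4^{s/N}\vartheta$, and
\[
1-\widehat\omega^x_s(\R^N)\le e^{-W(x,1)}\le\exp\bigl(-4^{s/N}t+Cs\bigr)\le e^{-t}e^{-(ct-C)s}.
\]
The claim follows by fixing $t=t(N)$ large enough.
\end{proof}

\section{The Green function and the Poisson kernel}\label{sec:ker}

We put $w_r(z)=r^{-N}e^{-|z|/r}$, so that $k_r+r|\nabla k_r|\le Cw_r$. The following lemma is used to sum over the scales.

\begin{lemma}\label{lem:sum}
Let $z\in\R^N$ with $\rho=|z|>0$, and let $a\colon(0,\infty)\to(0,\infty)$ be a $C^1$ function with $|r\partial_r\log a|\le6s$. Then
\[
2s\int_0^\infty a(r)\bigl(k_r(z)+O(s\,w_r(z))\bigr)\frac{dr}r=\frac{c_Ns}{\rho^N}\,a(\rho)\,(1+O(s)).
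\]
\end{lemma}

\begin{proof}
We have $k_r(z)=0$ unless $\frac\rho2\le r\le\rho$, and in this range $a(r)=a(\rho)(1+O(s))$. Moreover,
\[
\int_0^\infty k_r(z)\,\frac{dr}r=\rho^{-N}\int_0^\infty k(t)\,t^{N-1}\,dt=\frac{c_N}{2\rho^N}.
\]
Since $6s\le\frac32<N$, the error term is controlled by
\[
\int_0^\infty a(r)w_r(z)\frac{dr}r\le\frac{a(\rho)}{\rho^N}\int_0^\infty(t^{6s}+t^{-6s})\,t^{N-1}e^{-t}\,dt\le C\frac{a(\rho)}{\rho^N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
For large $n$, the Wiener integrals in the statement and the number $\delta_\Omega(z)$ do not change when $\Omega$ is replaced by $\Omega\cap B_n(x)$. By monotone convergence, we may thus assume that $\Omega$ is bounded. Fix $x\in\Omega$, and define the nonnegative functions
\[
p_r(y)=\TT_r[k_r(\cdot-y)](x)\quad\text{for }y\in\R^N,\qquad q_r=\TT_rp_r.
\]
Two successive applications of Lemma~\ref{lem:flat} give
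\begin{equation}\label{eq:pq}
\begin{aligned}
p_r(y)&=U_r(x)\bigl(k_r(x-y)+O(s\,w_r(x-y))\bigr),\\
q_r(y)&=U_r(x)\,U_r(y)\bigl(k_r(x-y)+O(s\,w_r(x-y))\bigr).
\end{aligned}
\end{equation}
For $f\in L^\infty(\Omega)$, the symmetry of $\TT_r$ yields $\TT_r[k_r*\TT_rf](x)=\int p_r\,\TT_rf=\int q_rf$. So \eqref{eq:flow} becomes
\begin{equation}\label{eq:flowq}
r\partial_r\GG_rf(x)=\frac{2s}{m_r}\int_\Omega q_r(y)f(y)\,dy.
\end{equation}

\smallskip\noindent\textbf{Proof of (i).}
We have $\GG_r\to0$ as $r\to0^+$, and $\GG_r=\GG$ for large $r$. Integrating \eqref{eq:flowq}, we obtain
\[
G_s(x,y)=2s\int_0^\infty\frac{q_r(y)}{m_r}\,\frac{dr}r
\]
for a.e.\ $y\in\Omega$. The right hand side is continuous on $\Omega\setminus\{x\}$, because $q_r\le Cw_r(x-\cdot)$. Hence the identity holds for all $y\ne x$. By \eqref{eq:Uslow} and \eqref{eq:pq}, Lemma~\ref{lem:sum} applies with $a(r)=U_r(x)U_r(y)/m_r$. It gives
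\[
G_s(x,y)=F_s(x-y)\,U_\rho(x)\,U_\rho(y)\,(1+O(s)).
\]
Now (i) follows from Proposition~\ref{prop:U}.

\smallskip\noindent\textbf{Proof of (ii).}
Let $\delta=\delta_\Omega(z)\in(0,\rho)$, and define
\[
\Pi(r)=\GG_r[j_r(\cdot-z)](x),\qquad Q(r)=1+\frac1{m_r}\int_\Omega U_r(y)\,j_r(y-z)\,dy.
\]
For $r\le\delta/2$ we have $\Pi(r)=0$ and $Q(r)=1$. For large $r$ we have $\Pi(r)=P_s(x,z)$. By \eqref{eq:k} and \eqref{eq:flowq},
\[
r\,\Pi'(r)=2s\,p_r(z)+\frac{2s}{m_r}\int_\Omega q_r(y)\,j_r(y-z)\,dy.
\]
If $|y-z|\le2r$, then $w_r(x-y)\le Cw_r(x-z)$ and $|k_r(x-y)-k_r(x-z)|\le Cw_r(x-z)|y-z|/r$. Using \eqref{eq:pq}, \eqref{eq:moments} and $Q\ge1$, we deduce that
\begin{equation}\label{eq:Pi}
r\,\Pi'(r)=2s\,U_r(x)\,Q(r)\bigl(k_r(x-z)+O(s\,w_r(x-z))\bigr).
\end{equation}

To compute $Q$, let $\psi=k_r*U_r$, so that $0\le\psi\le1$ and $|\nabla\psi|\le C/r$. Since $U_r/m_r=\GG_r1$, equations \eqref{eq:k} and \eqref{eq:flow} give
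\[
r\,Q'(r)=2s\Bigl(\psi(z)+\frac1{m_r}\int_\Omega\TT_r\psi(y)\,j_r(y-z)\,dy\Bigr).
\]
In particular $0\le rQ'\le2sQ$. Hence \eqref{eq:Pi} and Lemma~\ref{lem:sum} imply
\begin{equation}\label{eq:PUQ}
P_s(x,z)=\frac{c_Ns}{\rho^N}\,U_\rho(x)\,Q(\rho)\,(1+O(s)).
\end{equation}
Lemma~\ref{lem:flat} with constant $w$, together with \eqref{eq:moments}, shows that $rQ'=2sQ\,(\psi(z)+O(s))$. By \eqref{eq:kg} with $g\equiv1$,
\[
\psi(z)=1-(k_r*V_r)(z)=\int_1^2b(\tau)\bigl(1-\theta(z,\tau r)\bigr)\,d\tau+O(s).
\]
We integrate $rQ'/Q$ over $(\delta/2,\rho)$ with respect to $dr/r$. Since $\theta(z,\cdot)=1$ on $(0,\delta)$, this gives
\[
\log Q(\rho)=\int_1^2b(\tau)\,W^c(z,\tau\rho)\,d\tau+O\Bigl(s^2\log\frac{2\rho}\delta\Bigr)=W^c(z,\rho)+O\Bigl(s+s^2\log\frac\rho\delta\Bigr).
\]
Combined with \eqref{eq:PUQ} and Proposition~\ref{prop:U}, this proves (ii).
\end{proof}

Since $Q\ge1$, formula \eqref{eq:PUQ} and the same exhaustion argument also give the lower bound
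\begin{equation}\label{eq:Plow}
P_s(x,z)\ge\frac{c_Ns}{\rho^N}\exp\Bigl(-W(x,\rho)-Cs\bigl(1+W(x,\rho)\bigr)\Bigr),\qquad\rho=|x-z|,
\end{equation}
for every open set $\Omega$, $x\in\Omega$ and $z\notin\overline\Omega$.

\section{Regular sets, boundary layers and cones}\label{sec:cor}

In this section $\Omega$ may be unbounded. Applying \eqref{eq:capvar} to a multiple of the Lebesgue measure on $K$ and using \eqref{eq:ball}, we see that
\begin{equation}\label{eq:caplow}
\Cs(K)\ge(1-Cs)\,r^{-2s}|K|\qquad\text{for compact }K\subset\overline{B_r(x)}.
\end{equation}

\begin{lemma}\label{lem:Wh}
If $\Omega$ is $M$-regular, then for $x\in\Omega$ and $R>0$,
\[
|W(x,R)-s\,h(x,R)|\le C(N,M)\,s\bigl(1+s\,h(x,R)\bigr).
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $M$. Let $K=K_{x,r}$ and $\vartheta(r)=|K|/|B_r|$. Since $\mathcal H^{N-1}(\partial K)\le Cr^{N-1}$, we have $|K\setminus(K+z)|\le Cr^{N-1}|z|$. By \eqref{eq:capvar},
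\[
\Cs(K)\le\E(1_K,1_K)\le Cr^{N-1}\int_{B_r}|z|\,j(z)\,dz+|K|\int_{B_r^c}j(z)\,dz\le r^{-2s}\bigl(|K|+Csr^N\bigr).
\]
Together with \eqref{eq:caplow}, this gives $|\theta(x,r)-\vartheta(r)|\le Cs$. Both densities vanish for $r<\delta_\Omega(x)$, and $\vartheta(r)\ge c$ for $r\ge2\delta_\Omega(x)$. Hence
\[
\int_0^R|\theta(x,r)-\vartheta(r)|\,\frac{dr}r\le Cs\Bigl(1+\int_0^R\vartheta(r)\,\frac{dr}r\Bigr).
\]
Finally, $2\int_0^R\vartheta(r)\frac{dr}r=h(x,R)-2\vartheta(R)$ by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Fix $x\in\Omega$. For $y\in\Omega^c$ let
\[
t(y)=s\,h(x,|x-y|),\qquad\pi(y)=c_Ns\,e^{-t(y)}|x-y|^{-N}.
\]
The function $h(x,\cdot)$ is locally absolutely continuous and increases from $0$ to $\infty$. So, under the measure $\pi\,dy$ on $\Omega^c$, the function $t$ has distribution $e^{-t}dt$ on $(0,\infty)$. In particular, $\pi$ is a probability density. By \eqref{eq:Plow} and Lemma~\ref{lem:Wh},
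\[
P_s(x,y)\ge\pi(y)\bigl(1-Cs(1+t(y))\bigr)\qquad\text{for }y\notin\overline\Omega,
\]
with $C=C(N,M)$. Since $|\partial\Omega|=0$, the positive part of $\pi\,dy-\omega_s^x$ has mass at most $Cs\int_0^\infty(1+t)e^{-t}dt$. The mass of the negative part is no larger, because $\omega_s^x(\R^N)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layer}]
Here constants may depend on $R$ and $g$. Write $g=g^{(1)}+g^{(2)}$, where $g^{(1)}$ is Lipschitz with compact support and $g^{(2)}$ vanishes near $\overline{B_R}$. Formula \eqref{eq:dynkin} holds for $g^{(1)}$ by mollification, and for $g^{(2)}$ by the definition of $P_s$. Thus
\[
u_s=g-\GG[(-\Delta)^sg]\qquad\text{in }\Omega.
\]
For $x\in B_R$, the region $|y|<2R$ contributes $O(s)$ to $(-\Delta)^sg(x)$. For $|y|\ge2R$ we have $|j(x-y)-j(y)|\le Cs|y|^{-N-1}$. Therefore
\[
(-\Delta)^sg(x)=\int_{|y|\ge2R}\bigl(g(x)-g(y)\bigr)j(y)\,dy+O(s)=g^{(1)}(x)-a_s(g)+O(s).
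\]
By \eqref{eq:large} and \eqref{eq:moments}, $\GG=(1+O(s))\TT_{2R}$. So Lemma~\ref{lem:flat} yields
\[
u_s=g+U_{2R}\bigl(a_s(g)-g\bigr)+O(s)\qquad\text{uniformly in }\Omega.
\]
By Proposition~\ref{prop:U}, \eqref{eq:Wslow} and \eqref{eq:elem}, we have $U_{2R}(x)=e^{-W(x,1)}+O(s)$. This proves the first claim.

If $\Omega$ is Lipschitz, then $e^{-W(x,1)}=e^{-sh(x,1)}+O(s)$ by Lemma~\ref{lem:Wh} and \eqref{eq:elem}. If $\Omega$ is of class $C^2$, comparison with interior and exterior tangent balls shows that $h(x,1)=-\log\delta_\Omega(x)+O(1)$. Hence $e^{-sh(x,1)}=\delta_\Omega(x)^s+O(s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Let $\Omega=\Gamma$, and fix $y\in\Gamma$ with $|y|=1$. The boundary Harnack principle for arbitrary open sets \cite[Theorem 1]{BKK08} shows that $G_s(\cdot,y)$ is comparable near the vertex to the homogeneous $s$-harmonic function of $\Gamma$. Thus
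\[
\beta_s(\Gamma)=\lim_{t\to0^+}\frac{\log G_s(ty,y)}{\log t}.
\]
For $r>t$ we have $\overline{B_{r-t}}\subset\overline{B_r(ty)}\subset\overline{B_{r+t}}$. By scaling, it follows that $\theta(ty,r)=\theta_s(\Gamma)+O(t/r)$. Also, $\theta(ty,r)=0$ for $r<t\,\delta_\Gamma(y)$. Therefore
\[
\lim_{t\to0^+}\frac{W(ty,1-t)}{\log(1/t)}=2s\,\theta_s(\Gamma),
\]
and the first claim follows from Theorem~\ref{thm:kernels}\,(i).

For the second claim, it suffices to show that $\Cs(K)\to|K|$ as $s\to0^+$ for every compact set $K$. The lower bound is \eqref{eq:caplow}. The upper bound follows from \eqref{eq:capvar}, since $\E(\varphi,\varphi)\to\|\varphi\|_{L^2}^2$ for every $\varphi\in C_c^\infty(\R^N)$.
\end{proof}

\end{document}
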